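\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hX}{\widehat X}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
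\newcommand{\codim}{\operatorname{codim}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\numberwithin{equation}{section}
\title{The degree of free rational curves on singular Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that the smooth locus of a klt Fano $n$-fold contains a free
rational curve of anticanonical degree at most $\max\{n+1,(n+1)e-2\}$.
Here $e$ is a local invariant of the singularities. For quotient
singularities it is the largest order of an element of a local group.
The bound is attained for all $n\geq3$ and all $e$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex klt Fano variety of dimension $n\geq1$. The
\emph{degree} of a morphism $f:\PP^1\to X$ is $\deg f^*(-K_X)$. A
nonconstant morphism $f:\PP^1\to X_{\reg}$ is \emph{free} if
$f^*T_{X_{\reg}}$ has no negative summand. Xu proved that free curves
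exist \cite[Theorem~1.1]{Xu26}. We bound their least degree $d(X)$.

For smooth $X$, Mori's theorem gives $d(X)\leq n+1$ \cite{Mor79}. In
general a bound must involve the singularities, since
$d(\PP(1,1,m))=m+2$. We use the following invariant. An \emph{arc} is a
morphism $\gamma:\Spec\CC[[t]]\to X$ that sends the generic point to
$X_{\reg}$. It is \emph{smoothable} if it extends to a morphism
$\Spec\CC[[t,s]]\to X$ that sends every nonclosed point to $X_{\reg}$.
The \emph{smoothing exponent} $e(x)$ of a closed point $x$ is the least
$e$ such that, for each arc $\gamma$ centred at $x$, one of
\[
 \gamma(t),\ \gamma(t^2),\ \ldots,\ \gamma(t^e)
\]
is smoothable. It depends only on $\widehat\OO_{X,x}$ and equals $1$ at
smooth points. Set $e(X)=\sup_x e(x)$.

\begin{theorem}\label{mainthm}
Let $X$ be a klt Fano variety of dimension $n$. Then $e(X)$ is finite,
and there is a free morphism $f:\PP^1\to X_{\reg}$ with
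\[
 \deg f^*(-K_X)\leq
 \begin{cases}
  n+1&\text{if }e(X)=1,\\
  (n+1)\,e(X)-\codim X_{\sing}&\text{if }e(X)\geq2.
 \end{cases}
\]
In particular $d(X)\leq\max\{n+1,(n+1)e(X)-2\}$. For all $n\geq3$ and
$e\geq1$, equality holds for some $X$ with $e(X)=e$.
\end{theorem}

The exponent can often be read off from the local groups, or bounded by
the normalized volume $\hvol(x,X)$.

\begin{corollary}\label{cor:explicit}
Let $X$ be a klt Fano variety of dimension $n$, and let $X'\to X$ be a
small proper birational morphism with $X'$ normal, possibly the identity.
Assume that each closed point of $X'$ is \'etale locally of the form
$(Y,y)/G$, where $Y$ is a terminal local complete intersection and $G$
is a finite group fixing $y$ and acting freely in codimension one. Let
$m$ bound the orders of the elements of these groups. Then
\[
 d(X)\leq\max\{n+1,(n+1)m-2\},
\]
and
\begin{equation}\label{eq:volume}
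 d(X)\leq\frac{(n+1)\,n^n}{\inf_x\hvol(x,X)} .
\end{equation}
\end{corollary}

This applies to all Fano varieties with quotient or toric singularities,
hence to all klt del Pezzo surfaces. It also applies to all terminal
Fano threefolds, whose index one covers are terminal hypersurface
singularities \cite[\S5.3]{KM98}. Such a threefold has $d(X)\leq4$ if it
is Gorenstein. Otherwise Theorem~\ref{mainthm} gives $d(X)\leq4m-3$,
where $m$ is the largest index of a point.

If the curve is allowed to meet $X_{\sing}$ once, then Mori's bound
holds with no correction.

\begin{theorem}\label{thm:affine}
Let $X$ be a klt Fano variety of dimension $n$. Through a general point
of $X$ there is a nonconstant morphism $f:\PP^1\to X$ with
$f(\Aff^1)\subset X_{\reg}$ and $\deg f^*(-K_X)\leq n+1$.
\end{theorem}

We expect \eqref{eq:volume} to hold for every klt Fano variety, but we
have not proved this. It would follow from the local inequality
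$e(x)\leq n^n/\hvol(x,X)$, which we obtain only for the singularities of
Corollary~\ref{cor:explicit} and for cones over Fano manifolds. For
other singularities our bound on $e(x)$ is the one in
Proposition~\ref{prop:finite}. The consequence of \eqref{eq:volume} for
the Fano index does hold in general.

\begin{corollary}\label{cor:index}
Let $X$ be a klt Fano variety of dimension $n$ with $-K_X\equiv qD$ for
an ample $\QQ$-Cartier integral divisor $D$. Let $r_x$ be the Cartier
index of $D$ at $x$. Then $q\leq(n+1)r_x\leq(n+1)n^n/\hvol(x,X)$ for
some $x\in X$.
\end{corollary}

Free curves in the smooth locus were found by Keel and McKernan for
surfaces \cite{KM99}, and by Jovinelly, Lehmann and Riedl for terminal
threefolds \cite{JLR25a}. In every dimension, Chen and Tseng have
treated klt weak Fano pairs with standard coefficients \cite{CT26b}, and
J.~Xu and Z.~Xu have found very free curves through arbitrary smooth
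points \cite{XX26}. These theorems, like that of \cite{Xu26}, state no
bound on the degree. Two earlier results are close to
Theorem~\ref{thm:affine}. The logarithmic bend-and-break theorem of
\cite{CT26a} produces curves meeting a boundary once, with a degree
bound that depends on a projective embedding. For terminal $X$ with
$n\geq3$, \cite{JLR26} produces curves of degree at most $n+1$ meeting
$X_{\sing}$ at most $n-2$ times.

We use two results of \cite{Xu26}, recalled in Theorem~\ref{thm:xu}. The
idea of breaking off one curve for every $n+1$ conditions is due to
Jovinelly, Lehmann and Riedl \cite{JLR25b}. Our finite-dimensional model
for arcs adapts Drinfeld's proof of the Grinberg--Kazhdan theorem
\cite{GK00,Dri02}. Proposition~\ref{prop:gluing} is a formal analogue of
the gluing of sprays in Oka theory \cite{For17}. A different way of
globalizing local deformations, which passes to covers of large degree,
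is given in \cite{XX26}. That paper also reports related unpublished
work of Starr and Tian.

\subsection*{Outline of the proof}

The main step is Proposition~\ref{prop:gluing}. It says that if a
rational curve passes through a very general point and can be moved off
$X_{\sing}$ locally, then it can be moved off globally \emph{without
changing its degree}. To prove this, take a countable field of
definition $k$ of $X$. Derivations of $\CC/k$ act on the coefficients of
the curve and of its local deformation, and they preserve the inverse
image of $X_{\sing}$. Because the curve passes through a very general
point, they move it in all directions. The obstructions to gluing then
lie in copies of $H^1(\PP^1,\OO)=0$.

Now take any free curve in $X_{\reg}$, of degree $d$. Fix its values at
$\lceil d/(n+1)\rceil$ points and degenerate it until all of them are
base points. Rescaling at a base point of least multiplicity gives a
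curve of degree at most $n+1$, together with a deformation of its affine
part into $X_{\reg}$. Gluing gives Theorem~\ref{thm:affine}. The
resulting curve has at most one point over $X_{\sing}$. A cyclic cover
of degree at most $e(X)$ makes the arc there smoothable, and gluing
again gives a free curve. A dimension count on the space of degenerate
curves saves the term $\codim X_{\sing}$.

\section{Preliminaries}

In this section and the next, $X$ is a normal complex variety of
dimension $n$. The letter $K$ denotes an algebraically closed field
containing $\CC$, and $K'$ denotes the field of Puiseux series in $s$
over $K$. Stacks are separated Deligne--Mumford stacks of finite type
over $\CC$.

\subsection{Arcs and wedges}

Arcs over $K$ are defined as in the introduction. A \emph{wedge
extending} $\gamma$ is a morphism $\phi$ from $\Spec K[[t,s]]$ with
$\phi(t,0)=\gamma(t)$. It is a \emph{smoothing} if
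$\phi^{-1}(X_{\sing})\subset\{s=0\}$. Thus an arc is smoothable if and
only if it has a smoothing. An arc centred in $X_{\reg}$ is smoothable.

For $a\in K'$ of positive valuation, $a=0$ included, the substitution
$t\mapsto a+t$ is an injective homomorphism $K[[t,s]]\to K'[[t]]$. We
call $\phi_a(t)=\phi(a+t,s)$ a \emph{translate} of $\phi$. If $\phi$
extends an arc, then its translates are arcs over $K'$.

Let $\gamma$ be an arc over $K$. Replace $X$ by an affine neighbourhood
of its centre, embedded in $\Aff^N$. Since $\gamma$ lies generically in
$X_{\reg}$, there are $F_1,\ldots,F_{N-n}$ in the ideal of $X$ and a
maximal minor $g$ of their Jacobian matrix with $g(\gamma)\neq0$. Then
$X_{\sing}\subset\{g=0\}$. For $\ell\geq0$, let $H_\ell$ be the
$\CC$-scheme of finite type whose $R$-points are the pairs $(q,\bar\phi)$
with
\[
 q\in R[t]\text{ monic of degree }\ell,\qquad
 \bar\phi\in X(R[t]/q^2),\qquad g(\bar\phi)\equiv0\bmod q .
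\]
Let $H_\ell^\circ$ be the open subset on which $\bar\phi$ has image in
$X_{\reg}$. For $\ell=\ord_t g(\gamma)$, set
$[\gamma]=(t^\ell,\gamma\bmod t^{2\ell})\in H_\ell(K)$.

\begin{lemma}\label{lem:model}
The arc $\gamma$ is smoothable if and only if $[\gamma]$ lies in the
closure of $H_\ell^\circ$. In particular, smoothability is unchanged by
enlarging $K$.
\end{lemma}
\begin{proof}
Let $\phi$ be any wedge extending $\gamma$. By Weierstrass preparation,
$g(\phi)$ is a unit times a monic polynomial $q\in K[[s]][t]$ with
$q\equiv t^\ell\bmod s$, and $K[[t,s]]/q^2=K[[s]][t]/q^2$. This gives a
point
\begin{equation}\label{eq:point}
 (q,\phi\bmod q^2)\in H_\ell(K[[s]])
\end{equation}
that specializes to $[\gamma]$. If $\phi$ is a smoothing, its generic
point lies in $H_\ell^\circ$.

Conversely, assume that $[\gamma]$ lies in the closure. Take
$(q,\bar\phi)\in H_\ell(K[[s]])$ with special point $[\gamma]$ and
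generic point in $H_\ell^\circ$. Lift $\bar\phi$ to
$\phi_1\in K[[t,s]]^N$. After adding a multiple of $q^2$, we have
$\phi_1(t,0)=\gamma$. Then $g(\phi_1)$ is divisible by $q$, and the
quotient is a unit because $\ord_tg(\gamma)=\ell$. Each $F_i(\phi_1)$ is
divisible by $s$ and by $q^2$, hence by $s\,g(\phi_1)^2$. Newton's lemma
\cite[Lemma~5.10]{Art69} gives $\phi\equiv\phi_1\bmod sq$ with
$F_i(\phi)=0$ for all $i$. The only component of
$\{F_1=\cdots=F_{N-n}=0\}$ through the generic point of $\gamma$ is $X$.
Since $K[[t,s]]$ is a domain, $\phi$ maps to $X$. Again $g(\phi)$ is a
unit times $q$, so $\phi^{-1}(X_{\sing})\subset\{q=0\}$. On $\{q=0\}$
the map $\phi$ equals $\bar\phi$. Hence $\phi$ is a smoothing.
\end{proof}

\begin{lemma}\label{lem:transitive}
Let $\phi$ be a wedge extending an arc $\gamma$. If every translate of
$\phi$ is smoothable, then so is $\gamma$.
\end{lemma}
\begin{proof}
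It suffices to show that the generic point of \eqref{eq:point} lies in
the closure of $H_\ell^\circ$. Write $q=\prod_i(t-a_i)^{\ell_i}$ with
distinct $a_i\in K'$. The Chinese remainder theorem gives a morphism to
$H_\ell$ from the open subset of $\prod_iH_{\ell_i}$ where the
polynomials are pairwise coprime. It sends points of
$\prod_iH_{\ell_i}^\circ$ to $H_\ell^\circ$. Our generic point is the
image of the tuple whose $i$-th entry is $[\phi_{a_i}]$ shifted by
$a_i$. Shifts of $t$ preserve $H_{\ell_i}^\circ$, so by
Lemma~\ref{lem:model} this tuple lies in the closure of
$\prod_iH_{\ell_i}^\circ$.
\end{proof}

\subsection{Moving an arc on a smooth stack}

\begin{lemma}\label{lem:move}
Let $\cV$ be a smooth stack, $\cZ\subset\cV$ a closed subset of
codimension at least two, and $\cE\subset\cV$ a reduced divisor,
possibly empty. After enlarging $K$, every $\delta:\Spec K[[t]]\to\cV$
extends to a wedge $\psi$ whose translates are centred outside $\cZ$ and
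have contact order at most one with $\cE$.
\end{lemma}
\begin{proof}
Lift $\delta$ to an \'etale chart that is \'etale over $\Aff^n$, and
replace $\cZ$ and $\cE$ by the closures of their images. Since wedges
lift along \'etale maps, we may assume that $\cV=\Aff^n$. Adjoin to $K$
algebraically independent elements $c=(c_1,\ldots,c_n)$, take the
algebraic closure, and set $\psi=\delta(t)+sc$. Let
$\partial_i=\partial/\partial c_i$ act on Puiseux series through their
coefficients. The centre $z=\delta(a)+sc$ of $\psi_a$ satisfies
\[
 \partial_iz=(\partial_ia)\,\delta'(a)+s\,\mathbf e_i ,
\]
where $\mathbf e_i$ is the $i$-th basis vector. So the vectors
$\partial_iz$ and $\delta'(a)$ together span the tangent space. It
follows that $\CC(z)$ has transcendence degree at least $n-1$ over
$\CC$, and hence $z\notin\cZ$. If $z\in\cE$, then $z$ is a generic point
of $\cE$. The vectors $\partial_iz$ are tangent to $\cE$, so
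$\delta'(a)$ is not.
\end{proof}

Taking $\cZ$ to be the inverse image of $X_{\sing}$ and applying
Lemma~\ref{lem:transitive}, we obtain the following.

\begin{corollary}\label{cor:lift}
Let $\rho:\cV\to X$ be a morphism from a smooth stack such that
$\rho^{-1}(X_{\sing})$ has codimension at least two. Then every arc that
lifts to $\cV$ is smoothable.
\end{corollary}

\subsection{Results of Xu}

\begin{definition}\label{def:chain}
A \emph{contraction chain} over $X$ is a sequence of morphisms
$\rho_j:\cV_j\to X$ from smooth stacks, $0\leq j\leq l$, with the
following properties.

\noindent (1) $\cV_0$ is a root stack over a log resolution $Y_0\to X$,
with roots of orders $M_i$ along the exceptional divisors.

\noindent (2) $\rho_l^{-1}(X_{\sing})$ has codimension at least two.

\noindent (3) For $j<l$ there are a closed subset $\cE_j\subset\cV_j$
and an open immersion $\cV_j\setminus\cE_j\to\cV_{j+1}$ over $X$. Either
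$\codim\cE_j\geq2$, or $\cE_j$ is a smooth divisor. In the second case,
every geometric point of some dense open $\Omega_j\subset\cE_j$ lies on
a curve $h:\PP^1\to\cE_j$ such that $\rho_jh$ is constant,
$h^*T_{\cE_j}$ is globally generated, and $h^*\OO(\cE_j)\simeq\OO(-1)$.
\end{definition}

\begin{theorem}\label{thm:xu} (\cite{Xu26})
Let $X$ be a klt Fano variety.

\noindent (1) There is a free morphism $\PP^1\to X_{\reg}$.

\noindent (2) There is a contraction chain over $X$.
\end{theorem}

Part (1) is \cite[Theorem~1.1]{Xu26}. Part (2) is
\cite[Lemma~4.1, (4.2) and Proposition~5.2]{Xu26} with zero boundary,
and $\cV_j$ is the stack so named in \cite[\S5.2]{Xu26}. The inductive
hypothesis of that proposition holds by \cite[Theorem~3.1]{Xu26}. We
take $\Omega_j$ disjoint from the other boundary divisors, so the
logarithmically free curves $h$ constructed there are free.

\section{The smoothing exponent}

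\subsection{Finiteness}

The next proof is a local form of the comb argument of \cite[\S5]{Xu26}.

\begin{proposition}\label{prop:finite}
Assume that $X$ has a contraction chain, and let $M$ be the least common
multiple of its root orders. Then $e(X)\leq M$.
\end{proposition}
\begin{proof}
By the Lang--Nishimura lemma, a $\CC((t))$-point of $X_{\reg}$ lifts to
$Y_0$. Hence every arc $\gamma$ over $\CC$ lifts to $Y_0$, and
$\gamma(t^M)$ lifts to $\cV_0$. We show by descending induction on $j$
that every arc, over any $K$, that has a lift $\delta$ to $\cV_j$ is
smoothable. For $j=l$ this is Corollary~\ref{cor:lift}.

Let $j<l$. If $\delta$ is centred outside $\cE_j$, it lies in
$\cV_{j+1}$ and we are done. By Lemmas~\ref{lem:transitive}
and~\ref{lem:move}, it remains to treat the case where $\cE_j$ is a
divisor and $\delta$ meets it transversely at a point of $\Omega_j$.
Take $h$ through this point as in Definition~\ref{def:chain}.

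Let $S$ be the blow-up of $\Spec K[[t,s]]$ at the closed point, with
exceptional curve $P$. The divisor $S_0=\{s=0\}$ on $S$ is the nodal
union of $\Spec K[[t]]$ and $P$. Glue $\delta$ and $h$ to a map
$u_0:S_0\to\cV_j$. The bundle $h^*T_{\cV_j}$ is an extension of
$\OO(-1)$ by a globally generated bundle, and the other component of
$S_0$ is affine. Hence $H^1(S_0,u_0^*T_{\cV_j})=0$, and $u_0$ extends
compatibly to all the thickenings $\{s^i=0\}$. By Grothendieck's
existence theorem and Tannaka duality \cite[Theorem~1.1]{HR19}, it
extends to a morphism $u:S\to\cV_j$.

The effective divisor $u^*\cE_j$ has degree $-1$ on $P$. So it equals
$P+E'$ with $E'\geq0$ and $E'\cdot P=0$. Since $\delta$ is transverse to
$\cE_j$, the divisor $E'$ misses the node of $S_0$. It is therefore
disjoint from $P$, and so it is empty. The map $\rho_ju$ contracts $P$
and descends to a wedge extending $\rho_j\delta$. Its translates lift to
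$S\setminus P$, and thus to $\cV_j\setminus\cE_j\subset\cV_{j+1}$. We
conclude by induction and Lemma~\ref{lem:transitive}.
\end{proof}

\subsection{Explicit bounds}

\begin{proposition}\label{prop:values}
Let $x\in X$ be a closed point.

\noindent (1) If $X$ is a terminal local complete intersection at $x$,
then $e(x)=1$.

\noindent (2) Assume that $(X,x)$ is \'etale locally $(Y,y)/G$ as in
Corollary~\ref{cor:explicit}. Then $e(x)$ is at most the largest order
of an element of $G$, with equality if $Y$ is smooth.

\noindent (3) If $\rho:X'\to X$ is small, proper and birational with
$X'$ normal, then $e(x)\leq\sup_{\rho(x')=x}e(x')$.
\end{proposition}
\begin{proof}
(1) We may assume that $X$ is terminal and that $F_1,\ldots,F_{N-n}$
generate its ideal. Then $H_\ell$ is cut out by $2\ell(N-n)+\ell$
equations in an affine space of dimension $\ell+2\ell N$. Each of its
components has dimension at least $2\ell n$.

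By \cite[Theorem~1.3]{EM04}, the jet scheme
$J_i=\Hom(\Spec\CC[t]/t^i,X)$ is irreducible and normal, of dimension
$in$. It is a complete intersection, and the Jacobian criterion shows
that it is singular at each jet centred in $X_{\sing}$. So the jets
centred in $X_{\sing}$ have codimension at least two, and those centred
in $\{g=0\}$ have codimension at least one.

Consider the part of $H_\ell\setminus H_\ell^\circ$ where $q$ has $w$
distinct roots, of multiplicities $\ell_1,\ldots,\ell_w$. A point of it
is determined by these roots and by $w$ jets centred in $\{g=0\}$, at
least one of them centred in $X_{\sing}$. Its dimension is at most
\[
 w+\sum_{i=1}^w(2\ell_in-1)-1=2\ell n-1 .
\]
Thus $H_\ell^\circ$ is dense, and Lemma~\ref{lem:model} applies.

For (2) and (3) we use the following remark. Let $\rho:Y\to X$ be a
morphism of normal varieties with $\codim\rho^{-1}(X_{\sing})\geq2$. If
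an arc of $X$ lifts to a smoothable arc of $Y$, then it is smoothable.
Indeed, the translates of a smoothing in $Y$ lie in $Y_{\reg}$, so
Corollary~\ref{cor:lift} and Lemma~\ref{lem:transitive} apply.

(2) We may assume that $X=Y/G$. By purity, $Y\to X$ is a $G$-torsor over
$X_{\reg}$. Its pullback by an arc $\gamma$ is a torsor over $\CC((t))$,
with monodromy $\tau\in G$ of some order $m$. Then $\gamma(t^m)$ lifts
to an arc of $Y$. It is smoothable by (1) and the remark.

Conversely, if $\gamma(t^i)$ is smoothable, then $\tau^i=1$, because the
punctured spectrum of $\CC[[t,s]]$ is simply connected. If $Y$ is
smooth, every $\tau$ occurs. To see this, take formal coordinates in
which $G$ acts linearly and $\tau$ is diagonal with entries
$\zeta^{a_i}$, where $\zeta=\exp(2\pi\sqrt{-1}/m)$ and $a_i\geq1$. Take
power series $h_i$ that are algebraically independent over $\CC(t)$. The
image in $X$ of $(t^{a_i/m}h_i(t))_i$ is an arc with monodromy $\tau$.

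(3) The morphism $\rho$ is an isomorphism over $X_{\reg}$, so every arc
lifts to an arc of $X'$. Now apply the remark.
\end{proof}

\begin{example}\label{ex:cone}
Let $V$ be a Fano manifold of dimension $n-1\geq1$, and let $L$ be an
ample line bundle with $-K_V\sim_\QQ aL$. Let $x\in X$ be the vertex of
the affine cone over $(V,L)$. There is a free curve in $V$ of $L$-degree
$m\leq n/a$. Let $\cV_0$ be the $m$-th root stack of the total space of
$L^{-1}$ along its zero section, and let $\cV_1=X\setminus\{x\}$. As
$\OO(-m)=\OO(-1)^{\otimes m}$, the deformations of the free curve lift
to $\cV_0$ with normal degree $-1$. So this is a contraction chain. The
zero section has log discrepancy $a$, and Han's inequality
$\hvol\leq n^{n-1}\operatorname{mld}$ \cite{Han26} gives
\[
 e(x)\leq m\leq n/a\leq n^n/\hvol(x,X).
\]
\end{example}

\section{Gluing at a generic point}

In this section $X\subset\PP^N$ is a normal projective variety of
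dimension $n$. Fix a countable algebraically closed field $k\subset\CC$
over which it is defined. A point of $X$ is \emph{generic} if it lies in
no proper closed subset defined over $k$. A nonconstant morphism
$\PP^1\to X_{\reg}$ through a generic point is free, since the nonfree
curves of each degree lie in such a subset \cite[II.3.10--11]{Kol96}.

Let $\hX\subset\Aff^{N+1}$ be the affine cone over $X$. Let
$Z\subset\hX$ be the union of the vertex and the cone over $X_{\sing}$.
Both are defined over $k$, and $\hX\setminus Z$ is smooth of dimension
$n+1$. For a ring $R$ and $\phi\in\hX(R)$, write $I_Z(\phi)\subset R$
for the ideal of $\phi^{-1}(Z)$. We regard a point of $\hX(\CC[t])$ as a
polynomial with vector coefficients. Its entries may have common zeros.

\begin{proposition}\label{prop:gluing}
Let $f\in\hX(\CC[t])$ be a polynomial of degree $b\geq1$ with leading
coefficient $f_\infty$. Let $A$ be $\CC[t]$ or $\CC[[t]]$. Assume the
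following.

\noindent (1) For some $t_0\in k$, the vector $f(t_0)$ is nonzero and
lies over a generic point of $X$.

\noindent (2) There is $\phi\in\hX(A[[s]])$ such that $\phi|_{s=0}=f$
and $I_Z(\phi)$ contains a power of $s$.

\noindent (3) If $A=\CC[[t]]$, then $f_\infty\notin Z$ and
$f(p)\notin Z$ for all $p\neq0$.

\noindent Then there is a morphism $g:\PP^1\to X$ through a generic
point with $\deg g^*\OO(1)=b$ and $g(\Aff^1)\subset X_{\reg}$. If
$f_\infty\notin Z$, then $g$ is a free curve in $X_{\reg}$.
\end{proposition}
\begin{proof}
Set $u=t^{-1}$. If $A=\CC[t]$, let $B=\CC[[u]]$ and $L=\CC((u))$. If
$A=\CC[[t]]$, let $B=\CC[u]$ and $L=\CC((t))$. In both cases
\begin{equation}\label{eq:cech}
 A+B=L,\qquad A\cap t^bB=\CC[t]_{\leq b}.
\end{equation}

\smallskip\noindent\textbf{Step~1.} We deform the coefficients of $f$
and $\phi$. Multiply both by a scalar that is transcendental over the
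field generated by $k$ and the entries of $f(t_0)$. Then $n+1$ entries
$z_0,\ldots,z_n$ of $f(t_0)$ are algebraically independent over $k$.
Complete them to a transcendence basis of $\CC/k$. Send $z_i$ to
$z_i+y_i$ and fix the rest of the basis. By Hensel's lemma this extends
to a $k$-algebra homomorphism
\[
 \sigma:\CC\longrightarrow\CC[[y_0,\ldots,y_n]],\qquad
 \sigma\equiv\mathrm{id}\bmod(y).
\]
Apply $\sigma$ to all coefficients of $\phi$ and $f$, leaving $t$ and
$s$ fixed. Since $\hX$ is defined over $k$, we obtain
\[
 \Phi(t,s,y)\in\hX(A[[s,y]]),\qquad
 \Psi(t,y)=\Phi(t,0,y)\in\hX(\CC[[y]][t]),
\]
and $\Psi$ has degree $b$ in $t$. Since $Z$ is defined over $k$, the
ideal $I_Z(\Phi)$ contains a power of $s$.

The polynomial vectors $v_i=\partial\Psi/\partial y_i|_{y=0}$ are
tangent to $\hX$ along $f$. They are linearly independent at $t_0$, by
the choice of $\sigma$ and because $t_0\in k$. As an $L$-point, $f$ lies
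in $\hX\setminus Z$. Hence $v_0,\ldots,v_n$ is a basis of the $L$-vector
space $T_f\hX$.

\smallskip\noindent\textbf{Step~2.} We find $\alpha\in(sA[[s]])^{n+1}$
and $\beta\in(sB[[s]])^{n+1}$ such that
\begin{equation}\label{eq:match}
 \Phi(t,s,\alpha)=\Psi(t,\beta)\quad\text{in }\hX(L[[s]]).
\end{equation}
Both sides reduce to $f$ modulo $s$. Assume that \eqref{eq:match} holds
modulo $s^j$ for some $j\geq1$. The left side minus the right side is
then congruent to $s^jw$ modulo $s^{j+1}$, with $w\in T_f\hX$. By Step~1
and \eqref{eq:cech}, we can write
\[
 w=\sum_i(\beta_i'-\alpha_i')v_i,\qquad \alpha_i'\in A,\quad\beta_i'\in B.
\]
Replace $\alpha$ by $\alpha+s^j\alpha'$ and $\beta$ by
$\beta+s^j\beta'$. Modulo $s^{j+1}$, this adds $s^j\sum\alpha_i'v_i$ to
the left side and $s^j\sum\beta_i'v_i$ to the right side. So
\eqref{eq:match} now holds modulo $s^{j+1}$, and the process converges.

Let $F$ be the common value in \eqref{eq:match}. Its coefficients with
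respect to $s$ have entries in $A$, by the left side, and in $t^bB$, by
the right side. Hence $F\in\hX(\CC[[s]][t])$ has degree $b$ in $t$, and
$F|_{s=0}=f$.

\smallskip\noindent\textbf{Step~3.} We locate the inverse image of $Z$.
View $F$ as a tuple of sections of $\OO(b)$ on $\PP^1_{\CC[[s]]}$, and
let $W$ be the closed subset on which it takes values in the cone $Z$.
We claim that the generic fibre of $W$ is contained in $\{\infty\}$.
Every point of $W$ specializes to a closed point $p$ of the special
fibre, so it suffices to work in the completed local ring at each $p$.

Since $F=\Phi(t,s,\alpha)$, the ideal $I_Z(F)\subset A[[s]]$ contains a
power of $s$. If $A=\CC[[t]]$, this settles $p=0$, and by (3) no other
$p$ lies in $W$. If $A=\CC[t]$, it settles all $p\neq\infty$. For
$p=\infty$, note that $I_Z(u^bf)\subset\CC[[u]]$ is nonzero by (1), so
it contains a power of $u$. Apply $\sigma$ and substitute $y=\beta$. We
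find that $I_Z(u^bF)\subset\CC[[u,s]]$ contains the same power of $u$.
This proves the claim.

The leading coefficient $F_\infty$ specializes to $f_\infty\neq0$. So
$F$ defines a morphism $\PP^1_{\CC((s))}\to X$ of $\OO(1)$-degree $b$
that sends $\Aff^1$ to $X_{\reg}$. If $f_\infty\notin Z$, it also sends
$\infty$ to $X_{\reg}$. Its value at $t_0$ specializes to a generic
point, and so is generic. The finitely many coefficients of $F$ generate
a field over $k$ that has a $k$-embedding into $\CC$. Such an embedding
preserves all these properties and gives $g$.
\end{proof}

\section{Bend-and-break and proof of the main theorem}

From now on $X$ is a klt Fano variety of dimension $n$, embedded by a
very ample divisor $-rK_X$. We keep the notation of the previous
section. A \emph{generic $\Aff^1$-curve} is a nonconstant morphism
$\PP^1\to X$ that passes through a generic point and sends at most one
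point to $X_{\sing}$. Its degree is its $\OO(1)$-degree divided by $r$.

\subsection{Rescaling at a base point}

\begin{lemma}\label{lem:bubble}
Let $\phi\in\hX(\CC[[s]][t])$ be such that $I_Z(\phi)$ contains a power
of $s$. Assume that $f=\phi|_{s=0}$ is nonzero and vanishes to order
$b\geq1$ at $p\in\CC$. Assume also that $\phi(p,s)$ lies on the line
over a generic point $x\in X(\CC)$. Then there is a generic
$\Aff^1$-curve $g$ of degree at most $b/r$ with the following property.
If $g$ has degree $b/r$ and the value of $(t-p)^{-b}f$ at $p$ is not in
$Z$, then $g$ is a free curve in $X_{\reg}$.
\end{lemma}
\begin{proof}
We may assume that $p=0$. Write $\phi=\sum_ia_i(s)t^i$ and
$\nu_i=\ord_sa_i$. Then $\nu_b=0$ and $\nu_0>0$. Moreover
$\nu_0<\infty$, because $Z$ contains the vertex. Set
\[
 \mu=\max_{i\geq1}\frac{\nu_0-\nu_i}{i}>0 .
\]
After replacing $s$ by a root, $\mu$ is an integer. Then
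\[
 \phi'(t,s)=s^{-\nu_0}\phi(s^\mu t,s)\in\hX(\CC[[s]][t]),
\]
and $I_Z(\phi')$ again contains a power of $s$. Set $f'=\phi'|_{s=0}$.
The coefficient of $t^i$ in $f'$ is nonzero exactly when
$\nu_i+i\mu=\nu_0$. This holds for $i=0$, so $f'(0)$ is a nonzero vector
over $x$. It also holds for some $i\geq1$. It fails for $i>b$, since
then $\nu_i+i\mu>b\mu\geq\nu_0$. Thus $1\leq\deg f'\leq b$, and if
$\deg f'=b$ the leading coefficient of $f'$ is $a_b(0)$. Apply
Proposition~\ref{prop:gluing} to $f'$ and $\phi'$, with $A=\CC[t]$ and
$t_0=0$.
\end{proof}

\subsection{Producing base points}

\begin{lemma}\label{lem:break}
Assume that $X_{\reg}$ contains a free curve of degree $d$. Let
$p_1,\ldots,p_j\in\CC$ be distinct, where $1\leq j\leq(d+n)/(n+1)$. Then
there is a nonempty closed subset
\[
 \Sigma\subset\PP\bigl(\CC[t]_{\leq rd}^{\,N+1}\bigr),\qquad
 \dim\Sigma\geq d+n-(n+1)j,
\]
with the following property. For each $[f]\in\Sigma$, we have
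$f=\phi|_{s=0}$ for some $\phi$ that satisfies the hypotheses of
Lemma~\ref{lem:bubble} at every $p_i$.
\end{lemma}
\begin{proof}
At a free curve $f_0$ of degree $d$, the scheme $\Hom(\PP^1,X_{\reg})$
is smooth of dimension $d+n$, and evaluation at each $p_i$ is smooth.
After a very general deformation of $f_0$, each $x_i=f_0(p_i)$ is a
generic point. Let $T$ be a component through $f_0$ of the locus of maps
that send $p_i$ to $x_i$ for all $i$. Then $\dim T\geq d+n-nj$.

Writing maps as tuples of polynomials embeds $T$ in the projective space
of the statement. On its closure $\overline T$, the vector $f(p_i)$ lies
on the line over $x_i$. So the condition $f(p_i)=0$ cuts $\overline T$
by a single hyperplane. Let $\Sigma$ be the intersection of
$\overline T$ with these $j$ hyperplanes. It is nonempty and has the
required dimension. For $[f]\in\Sigma$, let $\phi$ represent a
$\CC[[s]]$-point of $\overline T$ with special point $[f]$ and generic
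point in $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
By Theorem~\ref{thm:xu}(1) there is a free curve, say of degree $d$.
Apply Lemma~\ref{lem:break} with $j=\lceil d/(n+1)\rceil$ and take
$[f]\in\Sigma$. The orders $b_i$ of $f$ at the points $p_i$ have sum at
most $rd$. So some $b_i$ is at most $rd/j\leq r(n+1)$.
Lemma~\ref{lem:bubble} gives a generic $\Aff^1$-curve of degree at most
$n+1$. The maps of this degree that send $\Aff^1$ to $X_{\reg}$ sweep
out a constructible subset of $X$ defined over $k$. It contains a
generic point, and hence a dense open subset.
\end{proof}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The exponent $e=e(X)$ is finite by Theorem~\ref{thm:xu}(2) and
Proposition~\ref{prop:finite}. Set $d=d(X)$, and let $\delta$ be the
least degree of a generic $\Aff^1$-curve. We have just shown that
$\delta\leq n+1$.

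\smallskip\noindent\textbf{Step~1.} We prove that $d\leq e\delta$. Take
a generic $\Aff^1$-curve $g$ of degree $\delta$. Choose the coordinate
so that $g(1)$ is generic and $g(\PP^1\setminus\{0\})\subset X_{\reg}$.
For some $m\leq e$, the arc of $g(t^m)$ at $0$ has a smoothing.
Represent $g(t^m)$ by $f\in\hX(\CC[t])$ with coprime entries, so that
$f$ is a polynomial of degree $mr\delta$. Since $\CC[[t,s]]$ is local,
the smoothing lifts to a point $\phi$ of $\hX\setminus\{0\}$. After
multiplying by a unit of $\CC[[t]]$, we have $\phi|_{s=0}=f$.
Proposition~\ref{prop:gluing} with $A=\CC[[t]]$ and $t_0=1$ gives a free
curve in $X_{\reg}$ of degree $m\delta$. Hence $d\leq e\delta$, which
settles the case $e=1$.

\smallskip\noindent\textbf{Step~2.} Let $e\geq2$ and
$c=\codim X_{\sing}\leq n$. Suppose that $d>(n+1)e-c$. Then
\[
 d+n-(n+1)e>n-c=\dim X_{\sing}.
\]
So Lemma~\ref{lem:break} applies with $j=e$ and gives
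$\dim\Sigma>\dim X_{\sing}$. Let $[f]\in\Sigma$ have order $b_i$ at
$p_i$. Lemma~\ref{lem:bubble} and the minimality of $\delta$ give
$b_i\geq r\delta$. By Step~1,
\[
 er\delta\leq\sum_{i=1}^eb_i\leq rd\leq er\delta .
\]
Therefore $d=e\delta$, every $b_i$ equals $r\delta$, and
\[
 f=z\prod_{i=1}^e(t-p_i)^{r\delta}
\]
for a constant vector $z\in\hX\setminus\{0\}$. The map $[f]\mapsto[z]$
embeds $\Sigma$ in $X$. Since $\dim\Sigma>\dim X_{\sing}$, we can choose
$f$ with $z\notin Z$. The curve given by Lemma~\ref{lem:bubble} at $p_1$
has degree at most $\delta$, hence exactly $\delta$. It is therefore a
free curve in $X_{\reg}$. As $\delta<e\delta=d$, this contradicts the
definition of $d$.

\smallskip\noindent\textbf{Step~3.} We show that the bound is attained.
For $e=1$ take $\PP^n$. For $e\geq2$ and $n\geq3$, take the well-formed
weighted projective space
\[
 X=\PP(e-1,\,e-1,\,e,\ldots,e)
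\]
of dimension $n$. Its charts are quotients of $\Aff^n$ by cyclic groups
of orders $e-1$ and $e$ acting freely in codimension one. So $e(X)=e$ by
Proposition~\ref{prop:values}(2). We have $-K_X=\OO_X((n+1)e-2)$, where
$\OO_X(1)$ is the sheaf of weighted degree one. This sheaf is invertible
on $X_{\reg}$ and has positive degree on every complete curve there.
Hence $d(X)\geq(n+1)e-2$.
\end{proof}

For the corollaries we use two facts about the normalized volume of an
$n$-dimensional klt singularity. It is at most $n^n$
\cite[Theorem~1.6]{LX19}. It is multiplied by $|G|$ on passing to a
quasi-\'etale Galois cover of germs with group $G$
\cite[Theorem~1.3]{XZ21}. So any such group at a point $x$ satisfies
\begin{equation}\label{eq:order}
 |G|\leq n^n/\hvol(x,X).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
Proposition~\ref{prop:values} gives $e(X)\leq m$, so the first
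inequality follows from Theorem~\ref{mainthm}. Let $x'\in X'$ lie over
$x$. Since $X'\to X$ is crepant, a valuation centred at $x'$ has the
same log discrepancy over $X$ as over $X'$. Its volume on $\OO_{X,x}$ is
at most its volume on $\OO_{X',x'}$. Hence $\hvol(x,X)\leq\hvol(x',X')$.
Now \eqref{eq:order} on $X'$ and Proposition~\ref{prop:values} give
$e(x)\leq n^n/\hvol(x,X)$. Since $d(X)\leq(n+1)e(X)$, this proves
\eqref{eq:volume}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Take $f$ as in Theorem~\ref{thm:affine} and set $x=f(\infty)$. The
divisor $r_xD$ is Cartier along $f(\PP^1)$, so $r_x\deg f^*D\geq1$.
Hence $q/r_x\leq\deg f^*(-K_X)\leq n+1$. The second inequality is
\eqref{eq:order} for the index one cover of $D$ at $x$.
\end{proof}

\begin{thebibliography}{JLR25b}

\bibitem[Art69]{Art69} M.~Artin, \emph{Algebraic approximation of
structures over complete local rings}, Publ. Math. IH\'ES \textbf{36}
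(1969), 23--58.

\bibitem[CT26a]{CT26a} J.-C.~Chen and H.-H.~Tseng, \emph{On rational
curves relative to a divisor}, arXiv:2611.05809.

\bibitem[CT26b]{CT26b} J.-C.~Chen and H.-H.~Tseng, \emph{klt weak log
Fano orbifolds are Campana rationally connected}, arXiv:2611.15191.

\bibitem[Dri02]{Dri02} V.~Drinfeld, \emph{On the Grinberg--Kazhdan
formal arc theorem}, arXiv:math/0203263.

\bibitem[EM04]{EM04} L.~Ein and M.~Musta\c t\u a, \emph{Inversion of
adjunction for local complete intersection varieties}, Amer. J. Math.
\textbf{126} (2004), 1355--1365.

\bibitem[For17]{For17} F.~Forstneri\v c, \emph{Stein manifolds and
holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem[GK00]{GK00} M.~Grinberg and D.~Kazhdan, \emph{Versal
deformations of formal arcs}, Geom. Funct. Anal. \textbf{10} (2000),
543--555.

\bibitem[Han26]{Han26} J.~Han, \emph{A sharp inequality between local
volumes and minimal log discrepancies}, arXiv:2608.16726.

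\bibitem[HR19]{HR19} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality
and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13}
(2019), 1633--1675.

\bibitem[JLR25a]{JLR25a} E.~Jovinelly, B.~Lehmann and E.~Riedl,
\emph{Free curves and fundamental groups}, arXiv:2510.27031.

\bibitem[JLR25b]{JLR25b} E.~Jovinelly, B.~Lehmann and E.~Riedl,
\emph{Optimal bounds in Bend-and-Break}, preprint, 2025.

\bibitem[JLR26]{JLR26} E.~Jovinelly, B.~Lehmann and E.~Riedl,
\emph{Finding large families of rational curves through Bend-and-Break},
arXiv:2608.27696.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry
of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[KM99]{KM99} S.~Keel and J.~McKernan, \emph{Rational curves on
quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999),
no.~669.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic
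varieties}, Springer, 1996.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic
threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample
tangent bundles}, Ann. of Math. \textbf{110} (1979), 593--606.

\bibitem[Xu26]{Xu26} Z.~Xu, \emph{Free rational curves on singular Fano
varieties}, arXiv:2611.30137.

\bibitem[XX26]{XX26} J.~Xu and Z.~Xu, \emph{Very free curves on smooth
open varieties}, arXiv:2612.40710.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the
minimizer of the normalized volume function}, Camb. J. Math. \textbf{9}
(2021), 149--176.

\end{thebibliography}
\end{document}
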